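\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hr}{\hat r}

\begin{document}

\title{\bf R\'enyi divergence and volume derivatives for arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the R\'enyi divergences of the cone measures of a convex body and its polar, including both relative entropies, from first order volume derivatives. This holds for every convex body with the origin in its interior and for all orders. There is no smoothness or integrability assumption, and the construction uses only heights and volumes of caps. The convex floating body yields the same quantities.

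We also prove a converse to Werner's identification of $L_p$-affine surface areas with R\'enyi divergences: in every dimension $n\ge2$, every pair of probability measures has the same divergences as the cone measures of some convex body and its polar.

As an application, the Berck--Bernig--Vernicos formula for the volume growth of Hilbert geometries is extended to all convex bodies.
\end{abstract}

\section{Introduction.}

Several invariants of affine convex geometry are at the same time quantities of information theory. Paouris and Werner \cite{PW} expressed the relative entropy of the cone measures of a convex body $K$ and its polar $K^\circ$ through the $L_p$-affine surface areas $as_p(K)$ of \cite{Lut,SW2}. Werner \cite{W1} then proved that each $as_p(K)$ is, after normalization, the exponential of a R\'enyi divergence. She also obtained these divergences as volume derivatives of surface bodies. The extension to $f$-divergences is in \cite{W2}.

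Both parts of \cite{W1} depend on regularity. The measure that represents the cone measure of $K^\circ$ is defined by a curvature density, and it vanishes when $K$ is a polytope. The surface bodies are built from a weight that contains the curvature. This weight must satisfy an integrability condition, which already fails for a lens bounded by two spherical caps. For the relative entropy, $K$ must have inner and outer rolling balls.

The other geometric interpretations of $as_p$ known to us have similar restrictions. They require a smooth boundary \cite{MW,WY,JW,BW} or a continuous curvature weight \cite{W0,HSW}. The exceptions are the floating body formula of Sch\"utt and Werner \cite{SW1} and its variants. These hold for all convex bodies, but give only $p=1$ and, by polarity, $p=n^2$.

Here we remove the assumptions for all orders. Let $Q$ and $P$ be the cone measures of $K$ and $K^\circ$, singular parts included. We define convex bodies $K_{[f,s]}\subset K$ by cutting off those caps whose height and volume satisfy one inequality. For $f(t)=t^\alpha$, $\alpha\ne0,1$, we prove that
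\[
\lim_{s\to0}\frac{|K|-|K_{[f,s]}|}{n|K|\,s}=\exp\big((\alpha-1)D_\alpha(P\|Q)\big)
\]
for \emph{every} convex body with the origin in its interior, whether or not the right side is finite. Other choices of $f$ give the relative entropies and the orders $\pm\infty$. The case $\alpha=\frac1{n+1}$ is the theorem of \cite{SW1}. The mixed divergences of several bodies, also studied in \cite{W1}, are not treated here.

As in \cite{SW1}, we combine a pointwise limit with an estimate that allows us to integrate it. The rolling ball estimate of \cite{SW1} is replaced by an affine invariant covering lemma and maximal inequality for caps. These build on the cap coverings of Ewald, Larman and Rogers \cite{ELR} and B\'ar\'any and Larman \cite{BL}. They also build on the Mahler type relation between caps of $K$ and of $K^\circ$, found and used for packing arguments by Arya, Arya, da Fonseca and Mount \cite{AAFM}. What we add is a comparison of caps of all heights with the derivative $dP/dQ$.

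\vskip 3mm
In Section 2 we state Werner's identity for the true cone measures and prove its converse, Theorem \ref{converse}. Section 3 contains the main results, Theorems \ref{main} and \ref{float}. The estimates for caps are in Section 4. In Section 5 we prove the main results and apply the maximal inequality to Hilbert geometry.

\vskip 3mm
{\bf Further Notation.}
\vskip 2mm\noindent
Throughout, $n\ge2$ and $K\subset\R^n$ is a convex body with $0$ in its interior. Volume is $|\cdot|$, and $B_2^n$ is the Euclidean unit ball. We write $h_K$, $\|\cdot\|_K$ and $S_K$ for the support function, the gauge and the surface area measure of $K$. The Hausdorff measures on $\partial K$ and $S^{n-1}$ are $\mu_K$ and $\sigma$. A point $x\in\partial K$ is \emph{normal} if $\partial K$ has a second order Taylor expansion at $x$. By Aleksandrov's theorem, almost every point is normal. At such a point, $N_K(x)$ is the outer unit normal and $\kappa_K(x)$ is the Gauss curvature. For $I\subset\R$ and $X\subset\R^n$ we put $IX=\{\theta x:\theta\in I,\ x\in X\}$. For background see \cite{Sch}.

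\section{R\'enyi divergences of the cone measures.}

For probability measures $P,Q$ on one space, let $r=dP/dQ\in[0,\infty]$ be the quotient of their densities with respect to $P+Q$. For a continuous $f:(0,\infty)\to\R$ put $f(0)=\lim_{t\to0}f(t)$ and $f^*(0)=\lim_{t\to\infty}f(t)/t$. The $f$-divergence is
\[
I_f(P\|Q)=\int f(r)\,dQ+f^*(0)\,P(r=\infty),
\]
where $0\cdot\infty=0$. For $\alpha\ne0,1$ the Hellinger integral and the R\'enyi divergence are
\[
H_\alpha(P\|Q)=I_{t^\alpha}(P\|Q)=H_{1-\alpha}(Q\|P),\qquad D_\alpha=\frac{\log H_\alpha}{\alpha-1}.
\]
The relative entropy is $D_1=D_{KL}=I_{t\log t}$. Finally, $D_0=\lim_{\alpha\downarrow0}D_\alpha$, $D_\infty(P\|Q)=\log\operatorname{ess\,sup}_P r$ and $D_{-\infty}(P\|Q)=-D_\infty(Q\|P)$.

The cone measure of $X\subset\partial K$ is $cm_K(X)=|[0,1]X|/|K|$. Let
\[
\Sigma=\{(x,y)\in\partial K\times\partial K^\circ:\la x,y\ra=1\}.
\]
Almost every $x\in\partial K$ occurs in exactly one pair of $\Sigma$, and so does almost every $y\in\partial K^\circ$. Hence there are unique probability measures $Q=Q_K$ and $P=P_K$ on $\Sigma$ such that the first marginal of $Q$ is $cm_K$ and the second marginal of $P$ is $cm_{K^\circ}$. We identify subsets of $\partial K$ and of $\partial K^\circ$ with their preimages in $\Sigma$. Passing from $K$ to $K^\circ$ interchanges $P$ and $Q$.

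At normal points put
\[
r_K(x)=\frac{|K|}{|K^\circ|}\,\frac{\kappa_K(x)}{\la x,N_K(x)\ra^{n+1}},
\]
and recall that for $p\ne-n$
\[
as_p(K)=\int_{\partial K}\kappa_K(x)^{\frac p{n+p}}\la x,N_K(x)\ra^{-\frac{n(p-1)}{n+p}}\,d\mu_K(x).
\]

\begin{proposition}\label{identity}
We have $r(x,y)=r_K(x)$ $Q$-a.e.\ and $1/r(x,y)=r_{K^\circ}(y)$ $P$-a.e. Consequently, for $\alpha\ne0,1$ and $p=\frac{n\alpha}{1-\alpha}$,
\[
n|K|^{1-\alpha}|K^\circ|^\alpha H_\alpha(P\|Q)=
\begin{cases}
as_p(K)&\text{if }\alpha<1,\\
as_{n^2/p}(K^\circ)&\text{if }\alpha>0.
\end{cases}
\]
For $\alpha>1$ the left side equals $as_p(K)$ if $P\ll Q$, and is infinite otherwise.
\end{proposition}

\begin{proof}
The points with a unique outer normal have full $Q$-measure, and over them the projection $\Sigma\to\partial K$ is injective. For a Borel set $X$ of such points,
\[
n|K^\circ|P(X)=\int_{N_K(X)}h_K^{-n}\,d\sigma=\int_X\la x,N_K(x)\ra^{-n}\,dC_0(K,x),
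\]
where $C_0(K,\cdot)$ is the Gauss curvature measure. The absolutely continuous part of $C_0(K,\cdot)$ is $\kappa_K\mu_K$ (Aleksandrov; see \cite{Hug2}). Also $n|K|\,dQ=\la x,N_K(x)\ra\,d\mu_K$. This gives the formula for $r$, and the one for $1/r$ follows by polarity. The rest follows from the definition of $H_\alpha$ and from $H_\alpha(P\|Q)=H_{1-\alpha}(Q\|P)$.
\end{proof}

{\bf Remark.} The measure called $P_K$ in \cite{W1} is the absolutely continuous part of ours. Thus Proposition \ref{identity} is \cite[Theorem 2.4]{W1} with the singular part restored. For a polytope we get $D_\alpha(P\|Q)=+\infty$ for all $\alpha>0$, whereas the density alone gives $-\infty$ for $\alpha>1$. The equality of the two lines for $0<\alpha<1$ is Hug's duality formula \cite{Hug1}. For $\alpha>1$ the second line is Ludwig's extension of $as_p$ to $p<-n$ \cite{Lud}.

\vskip 3mm
The next theorem shows that cone measures produce all possible divergences.

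\begin{theorem}\label{converse}
Let $n\ge2$, and let $P',Q'$ be probability measures on any measurable space. There is a convex body $K\subset\R^n$, invariant under the symmetries of the cube, such that $dQ_K/dP_K$ has the same distribution under $P_K$ as $dQ'/dP'$ has under $P'$. In particular, all $f$-divergences and all R\'enyi divergences of the two pairs agree.
\end{theorem}

\begin{proof}
Let $k:[0,1]\to[0,\infty)$ be a Borel function with the distribution of $dQ'/dP'$ under $P'$, and let $m=1-\int_0^1k\ge0$. Let $G$ be the symmetry group of the cube, and let $\mathcal S$ be the set of $G$-invariant convex bodies with $h_K(e_1)=1$. These bodies lie between the unit balls of $\ell_1^n$ and $\ell_\infty^n$. So their support functions form a compact convex subset of $C(S^{n-1})$.

For $K\in\mathcal S$ put
\[
\nu_K=\frac{h_K^{-n}\sigma}{n|K^\circ|},\qquad U_K(u)=\nu_K\{v:\|v\|_\infty\le\|u\|_\infty\}.
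\]
Under $\nu_K$, the function $U_K$ is uniformly distributed on $[0,1]$. Hence
\[
\lambda_K=k(U_K)\,\nu_K+\frac m{2n}\sum_{i=1}^n(\delta_{e_i}+\delta_{-e_i})
\]
is a $G$-invariant probability measure. It depends weakly continuously on $K$. This is clear for continuous $k$. In general, replacing $k$ by a continuous $k'$ in the first term changes $\lambda_K$ by $\|k-k'\|_{L_1}$ in total variation, for every $K$.

Since $G$ is irreducible, the even measure $h_K^{-1}\lambda_K$ is not concentrated on a great subsphere. By Minkowski's existence and uniqueness theorem, there is exactly one $\Phi(K)\in\mathcal S$ whose surface area measure is proportional to $h_K^{-1}\lambda_K$. Surface area measures are weakly continuous, so $\Phi$ has closed graph and is therefore continuous. By Schauder's theorem it has a fixed point $K$, and then $h_KS_K/(n|K|)=\lambda_K$.

The map $(x,y)\mapsto y/\|y\|_2$ takes $P_K$ to $\nu_K$ and $Q_K$ to $h_KS_K/(n|K|)$. It is injective over a set of full $\nu_K$-measure. Therefore $dQ_K/dP_K=k(U_K)$ holds $P_K$-a.e. The last assertion follows from $I_f=m f(0)+\int_0^1k\,f(1/k)$, where the integrand is $f^*(0)$ if $k=0$.
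\end{proof}

{\bf Remarks.} (i) Consider the normalized quantities $as_p(K)/(n|K|^{\frac n{n+p}}|K^\circ|^{\frac p{n+p}})$, $p>-n$. An inequality between them holds for all $K\subset\R^n$ if and only if it holds for the Hellinger integrals of all pairs of probability measures.

(ii) Group symmetry was used to obtain compactness in Minkowski type problems in \cite{BKMZ,Shan}. There the data are prescribed on the sphere. Here a distribution is prescribed, with respect to a measure that depends on the unknown body.

\section{Geometric interpretation for all convex bodies.}

For $y\in\partial K^\circ$ and $h>0$ let
\[
C(y,h)=\{x\in K:\la x,y\ra\ge1-h\}.
\]
If $h<1$, we call $C=C(y,h)$ a \emph{cap of height} $h$ and put
\[
\hr(C)=a_n\frac{|K|}{|K^\circ|}\,\frac{h^{n+1}}{|C|^2},\qquad a_n=\frac{2^{n+1}|B_2^{n-1}|^2}{(n+1)^2}.
\]

\begin{definition}
For $f:(0,\infty)\to[0,\infty)$ and $s>0$, let $\mathcal F_s$ be the family of caps $C=C(y,h)$ with $h\le s\,f(\hr(C))$. The \emph{$f$-floating body} is
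\[
K_{[f,s]}=K\cap\bigcap_{C(y,h)\in\mathcal F_s}\{x:\la x,y\ra\le1-h\}.
\]
A continuous $f:(0,\infty)\to[0,\infty)$ is \emph{admissible} if both of the following hold, for some constant $c_f$.
\begin{enumerate}
\item[(a)] Either $f(0)<\infty$; or $f(0)=\infty$ and, for small $t$, $f$ is decreasing and $f(t)\le c_ff(2t)$.
\item[(b)] Either $f^*(0)=0$; or $f^*(0)=\infty$ and, for large $t$, $f(t)/t$ is increasing and $f(2t)\le c_ff(t)$.
\end{enumerate}
\end{definition}

The construction commutes with invertible linear maps. For $f(t)=t^{1/(n+1)}$ the height cancels from the condition. We then get the convex floating body $K_\delta$ of \cite{BL,SW1}, obtained by cutting off all caps of volume at most $\delta$, with $\delta$ proportional to $s^{(n+1)/2}$.

\begin{theorem}\label{main}
Let $K$ be a convex body with $0$ in its interior, and let $f$ be admissible. Then, in $[0,\infty]$,
\[
\lim_{s\to0}\frac{|K|-|K_{[f,s]}|}{n|K|\,s}=I_f(P_K\|Q_K).
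\]
\end{theorem}

The single family $K_\delta$ also determines all these divergences. For small $\delta$ and $x\in\partial K$, define $t_\delta(x)$ by $(1-t_\delta(x))x\in\partial K_\delta$, and put
\[
g_\delta(x)=a_n\frac{|K|}{|K^\circ|}\,\frac{t_\delta(x)^{n+1}}{\delta^2}.
\]

\begin{theorem}\label{float}
Under the same assumptions, $\displaystyle\lim_{\delta\to0}\int_{\partial K}f(g_\delta)\,d\,cm_K=I_f(P_K\|Q_K)$.
\end{theorem}

The proofs are in Section 5. The following corollary replaces Corollaries 3.2 and 3.3 of \cite{W1}. We write $\log^\pm=\max(\pm\log,0)$.

\begin{corollary}\label{renyi}
Let $K$ be a convex body with $0$ in its interior.

(i) For all real $\alpha\ne0,1$,
\[
e^{(\alpha-1)D_\alpha(P\|Q)}=\lim_{s\to0}\frac{|K|-|K_{[t^\alpha,s]}|}{n|K|s}=\lim_{\delta\to0}\int g_\delta^\alpha\,d\,cm_K.
\]

(ii) With $\varphi(t)=t\log t-t+1$,
\begin{align*}
D_{KL}(P\|Q)&=\lim_{s\to0}\frac{|K|-|K_{[\varphi,s]}|}{n|K|s}=\lim_{\delta\to0}\int\varphi(g_\delta)\,d\,cm_K,\\
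D_{KL}(Q\|P)&=\lim_{s\to0}\frac{|K_{[\log^+,s]}|-|K_{[\log^-,s]}|}{n|K|s}=-\lim_{\delta\to0}\int\log g_\delta\,d\,cm_K.
\end{align*}

(iii) With $\inf\emptyset=\infty$ and $\sup\emptyset=0$,
\begin{align*}
e^{D_\infty(P\|Q)}&=\inf\{\lambda>0:|K|-|K_{[(t-\lambda)_+^2,s]}|=o(s)\},\\
e^{-D_\infty(Q\|P)}&=\sup\{\lambda>0:|K|-|K_{[(\lambda-t)_+,s]}|=o(s)\}.
\end{align*}

(iv) For all $p>-n$ and $\alpha=\frac p{n+p}$,
\[
as_p(K)=a_n^\alpha\lim_{\delta\to0}\delta^{-2\alpha}\int_{\partial K}t_\delta(x)^{(n+1)\alpha}\la x,N_K(x)\ra\,d\mu_K(x).
\]
For $p<-n$ the right side equals $as_{n^2/p}(K^\circ)$.
\end{corollary}

\begin{proof}
All the functions that occur are admissible. For (ii), note that $I_\varphi=I_{t\log t}$ and $\int\log^+r\,dQ<\infty$. For (iii), the two $f$-divergences vanish exactly when $r\le\lambda$ $P$-a.e., respectively $r\ge\lambda$ $Q$-a.e. Part (iv) follows from (i) and Proposition \ref{identity}; the case $p=0$ is trivial.
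\end{proof}

Adding a multiple of $t-1$ to $f$ does not change $I_f$. So, as in (ii), every convex $f$ that satisfies the doubling bounds of (a) and (b), where they apply, is covered by one or two volume derivatives. The following examples show that Theorem \ref{main} itself does not extend to all convex $f\ge0$.

\vskip 3mm
{\bf Examples.} (i) \emph{Linear growth.} Let $K=[-1,1]^2$ and $f(t)=t$, so that $I_f=1$. The condition on a cap is $|C|/h\le\frac83\sqrt s$. For small $s$, such caps are the triangles at a vertex whose legs have sum at most $\rho=\frac{16}3\sqrt s$. At each vertex their union has area $\rho^2/6$. The limit in Theorem \ref{main} is therefore $64/27$.

\vskip 2mm
(ii) \emph{No doubling.} Let $n=2$, $\Lambda_j=4^j$ and $0<m_j\le16^{-j}$ for $j\ge1$. In the proof of Theorem \ref{converse}, let $k=1/\Lambda_j$ on disjoint intervals of lengths $\Lambda_jm_j$, and let $k$ be constant elsewhere, with $\int k=1$. The resulting body has $r=\Lambda_j$ on eight congruent arcs of total $Q$-measure $m_j$, and $r<1$ elsewhere.

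On such an arc, $h_K''+h_K$ is a constant multiple of $h_K^{-3}$, so the arc lies on an ellipse centered at $0$. Map this ellipse linearly to the unit circle. Then $|K|/|K^\circ|=\Lambda_j$, and $4\le|K||K^\circ|\le16$ gives $4\le|K|\le2^{j+2}$. The arc has angle $m_j|K|/4\ge m_j$. So $K$ has a circular cap $C_j$ of height $h_j=1-\cos(m_j/2)$, and
\[
\hr(C_j)=\gamma_j\Lambda_j,\quad 1<\gamma_j<2,\qquad \frac{|C_j|}{h_j|K|}\ge w_j:=2^{-j-2}\sin(m_j/2).
\]
Here $\gamma_j$ depends only on $m_j$.

We now choose $f$ and the $m_j$ inductively, starting with $f(t)=(t-1)_+$ on $[0,4]$. Given $f$ on $[0,\Lambda_j]$, choose $m_j$ with $m_jf(\Lambda_j)\le2^{-j}$. Continue $f$ linearly to $\Lambda_{j+1}$, so steeply that $f$ stays convex and $w_jf(\gamma_j\Lambda_j)\ge j$. Then $I_f\le1$. But at $s=h_j/f(\gamma_j\Lambda_j)$ the cap $C_j$ is cut off, and the quotient in Theorem \ref{main} is at least $j/2$.

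\section{Caps and cone measures.}

Write $\ell_y(x)=1-\la x,y\ra$ for $y\in\partial K^\circ$. For $x\in K$ and $0\le\theta\le1$,
\begin{equation}\label{ell}
\min_y\ell_y(x)=1-\|x\|_K,\qquad \ell_y(\theta x)\le1-\theta+\ell_y(x).
\end{equation}
An \emph{apex} of $C(y,h)$ is a point $v\in K$ with $\ell_y(v)=0$. By convexity, for $\lambda\ge1$,
\begin{equation}\label{dil}
C(y,\lambda h)\subset v+\lambda\big(C(y,h)-v\big),\qquad |C(y,\lambda h)|\le\lambda^n|C(y,h)|.
\end{equation}
In particular, $|C(y,h)|\ge c_Kh^n$ for all caps, with some $c_K>0$. For Borel sets $X\subset\partial K$ and $0<h\le1$,
\begin{equation}\label{shell}
h|K|\,Q(X)\le\big|[1-h,1]X\big|\le nh|K|\,Q(X),
\end{equation}
and likewise for $K^\circ$ and $P$. We write $Q(C)$ for $Q(C\cap\partial K)$.

The first lemma is a version, for caps that need not be centered at the point, of the local computation in \cite{SW1}.

\begin{lemma}\label{point}
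Let $x\in\partial K$ be normal, and let $C_j=C(y_j,h_j)$ be caps containing $x$, with $h_j\to0$. Then $\hr(C_j)\to r_K(x)$.
\end{lemma}

\begin{proof}
Let $N=N_K(x)$ and $\chi=\la x,N\ra$. Use the coordinates $(1-\theta)x+u$, $u\in N^\perp$, whose Jacobian is $\chi$. Let $\phi(u)$ be the least $\theta$ for which this point lies in $K$, and $\phi(u)=\infty$ if there is none. Then $\phi$ is convex, and
\[
\phi(u)=\tfrac12\la\Gamma u,u\ra+o(\|u\|_2^2),\qquad\det\Gamma=\kappa_K(x)/\chi^{n-1}.
\]
Put $b_j=\la x,y_j\ra\to1$ and $\beta_j=\ell_{y_j}(x)/h_j\in[0,1]$. Let $\eta_j$ be the projection of $y_j/\sqrt{h_j}$ to $N^\perp$. The value of $\ell_{y_j}/h_j$ on the graph of $\phi$ over $\sqrt{h_j}\,u$ is
\[
\psi_j(u)=\beta_j+b_j\,\phi(\sqrt{h_j}\,u)/h_j-\la u,\eta_j\ra .
\]
This function is convex and has minimum $0$. Its nonnegativity on the unit sphere shows that $\eta_j$ is bounded. It suffices to argue along subsequences, so we may assume that, locally uniformly,
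\[
\psi_j(u)\to\psi(u)=\beta+\tfrac12\la\Gamma u,u\ra-\la u,\eta\ra\ge0,\qquad\beta\le1 .
\]
Since $0$ is an interior point of $K$, for fixed $\lambda,R$ and large $j$ we have
\[
\int_{\|u\|_2\le R}(\lambda-\psi_j)_+\le\frac{b_j\,|C(y_j,\lambda h_j)|}{\chi\,h_j^{(n+1)/2}}\le\int_{N^\perp}(\lambda-\psi_j)_+ .
\]

Suppose $\det\Gamma>0$. By convexity, the sets $\{\psi_j\le1\}$ are eventually uniformly bounded. Hence $\min\psi=0$, and for $\lambda=1$ the middle term tends to $\int(1-\psi)_+=(a_n/\det\Gamma)^{1/2}$. This is the claim.

Suppose $\det\Gamma=0$. Then $\psi\ge0$ forces $\psi$ to be constant in the directions of $\ker\Gamma$. So $\int(2-\psi)_+=\infty$ and $|C(y_j,2h_j)|/h_j^{(n+1)/2}\to\infty$. By (\ref{dil}), $\hr(C_j)\to0$.
\end{proof}

Let $L=6(n+1)$, and call a cap \emph{small} if its height is at most $1/L$. For $C=C(y,h)$ put
\[
\omega=\frac{|C|}{h|K|},\qquad\omega^*=\frac{h^n}{|C||K^\circ|},\qquad\text{so that}\quad\hr(C)\,\omega=a_n\,\omega^* .
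\]
The next lemma attaches to $C$ one set on which we control $P/Q$ from above and one on which we control it from below. Its volume estimates are a form of the Mahler type relation of \cite{AAFM}.

\begin{lemma}\label{caps}
There is $c=c(n)$ with the following property. To each small cap $C=C(y,h)$ one can assign compact sets $A=A(C)\subset C\cap\partial K$ and $B=B(C)\subset\partial K^\circ$ such that, with
\[
E=E(C)=\{y'\in\partial K^\circ:\ell_{y'}(x)\le2h\text{ for some }x\in A\},
\]
the following hold.
\begin{enumerate}
\item[(i)] $Q(C(y,Lh))\le c\,\omega$.
\item[(ii)] $(1-h/L)A\subset C$, \ $Q(A)\ge\omega/c$, \ and $P(A)\le P(E)\le c\,\omega^*$.
\item[(iii)] $P(B)\ge\omega^*/c$ and $Q(B)\le c\,\omega$.
\item[(iv)] Let $C'=C(y',h')$ be small, with $h'\le2h$. If $A(C')$ meets $A(C)$, or $B(C')$ meets $B(C)$, then $C'\subset C(y,Lh)$. In the first case, also $y'\in E(C)$.
\end{enumerate}
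\end{lemma}

\begin{proof}
We have $C\subset[1-h,1](C\cap\partial K)\subset C(y,2h)$. So (\ref{dil}) and (\ref{shell}) give
\begin{equation}\label{QC}
\omega/n\le Q(C)\le2^n\omega .
\end{equation}
The upper bound holds for all heights up to $1$. Applied to $C(y,Lh)$, together with (\ref{dil}), it proves (i).

Choose $x_1,\dots,x_n\in C$ that maximize $\Delta=|\det(x_1,\dots,x_n)|$. By Cramer's rule, $C\subset\{\sum\theta_ix_i:|\theta_i|\le1\}$. The convex set $[0,1]C$ has volume $|K|Q(C)$, so $\Delta/n!\le|K|Q(C)\le2^n\Delta$. By (\ref{QC}), the number $h^{n-1}/(\Delta|K^\circ|)$ therefore equals $\omega^*$ up to factors depending only on $n$.

\emph{The set $A$.} Let $z$ be the centroid of $C$, let $Z=\frac12(z+C)$, and put $A=\{w/\|w\|_K:w\in Z\}$. Then $A\subset C$ and $Z\subset[1-h,1]A$. Thus $Q(A)\ge2^{-n}\omega/n$.

Since $z-\frac1n(C-z)\subset C$, an affine function $\ell\ge0$ on $C$ satisfies $\max_C\ell\le(n+1)\ell(z)$. Hence, for $w\in Z$ and all $y'\in\partial K^\circ$,
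\begin{equation}\label{core}
\max_C\ell_{y'}\le\tfrac L3\,\ell_{y'}(w).
\end{equation}
For an apex $v$, the point $(1-h)v$ lies in $C$, so the left side is at least $h$. By (\ref{ell}), $1-\|w\|_K\ge3h/L$ for $w\in Z$. This gives $(1-h/L)A\subset C$. From (\ref{ell}) and (\ref{core}) we also get
\begin{equation}\label{core2}
\max_C\ell_{y'}\le\tfrac L3\big(h+\ell_{y'}(x)\big)\qquad(x\in A).
\end{equation}
So $\ell_{y'}\le Lh$ on $C$ for $y'\in E$, and
\[
[1-h,1]E\subset\{\eta:1-(L+1)h\le\la x_i,\eta\ra\le1,\ 1\le i\le n\}.
\]
The set on the right has volume $(L+1)^nh^n/\Delta$. By (\ref{shell}), $P(E)\le c\,\omega^*$. If $(x,y')\in\Sigma$ and $x\in A$, then $y'\in E$. So $P(A)\le P(E)$, and (ii) is proved.

\emph{The set $B$.} Let $\Pi=\{\xi:|\la x_i,\xi\ra|\le\frac h{4n},\ 1\le i\le n\}$, which has volume $(\frac h{2n})^n/\Delta$. Take $\eta\in y+\Pi$. On $C$, the functions $\la\cdot,\eta\ra$ and $\la\cdot,y\ra$ differ by at most $h/4$. So $\la\cdot,\eta\ra$ is at least $1-h/4$ at an apex, and at most $1-3h/4$ on the base of $C$. The segment from the apex to a point of $K\setminus C$ crosses the base. Hence $\la\cdot,\eta\ra<1-3h/4$ on $K\setminus C$. It follows that $|h_K(\eta)-1|\le h/4$, and that $y'=\eta/h_K(\eta)$ satisfies
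\begin{equation}\label{sand}
C(y',h/2)\subset C\subset C(y',2h).
\end{equation}
Let $B$ be the set of these $y'$. From $y+\Pi\subset[1-\frac h4,1+\frac h4]B$ we get $P(B)\ge\omega^*/c$. If $(x,y')\in\Sigma$ and $y'\in B$, then $x\in C$ by (\ref{sand}). So $Q(B)\le Q(C)$, and (iii) is proved.

\emph{Proof of (iv).} Let $x\in A(C)\cap A(C')$. Then (\ref{core2}), applied to $C'$, gives $\max_{C'}\ell_y\le\frac L3(h'+h)\le Lh$. Also $\ell_{y'}(x)\le h'\le2h$, so $y'\in E(C)$.

Now let $y''\in B(C)\cap B(C')$, and let $v\in K$ satisfy $\ell_{y''}(v)=0$. By (\ref{sand}) and (\ref{dil}),
\[
C'\subset C(y'',4h)\subset v+8\big(C(y'',h/2)-v\big)\subset v+8(C-v).
\]
On the last set $\ell_y\le8h\le Lh$, because $\ell_y(v)\ge0$.
\end{proof}

From now on $c$ is the constant of Lemma \ref{caps}. For caps $C_i=C(y_i,h_i)$ we write $A_i,B_i,E_i,\omega_i,\omega_i^*,\hr_i$ for the associated objects, and put $\widetilde C_i=C(y_i,Lh_i)$.

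\begin{lemma}\label{cover}
Every family of small caps has a countable subfamily $(C_i)$ with disjoint sets $A_i$ such that each $C(y,h)$ in the family satisfies, for some $i$,
\[
h\le2h_i,\qquad C(y,h)\subset\widetilde C_i,\qquad y\in E_i .
\]
It also has a countable subfamily with disjoint sets $B_i$ for which the first two conditions hold.
\end{lemma}

\begin{proof}
This is Vitali's selection. For $j=1,2,\dots$ in turn, add a maximal set of caps with heights in $(2^{-j-1},2^{-j}]$ that keeps the sets $A_i$, respectively $B_i$, disjoint. These sets have positive measure, so the subfamily is countable. Now apply Lemma \ref{caps}(iv).
\end{proof}

We call these an \emph{$A$-selection} and a \emph{$B$-selection}. For $x\in\partial K$, let $r^*(x)$ and $r_*(x)$ be the supremum and the infimum of $\hr(C)$ over all caps $C\ni x$ of height less than $1/L$. Both functions are semicontinuous.

\begin{proposition}\label{max}
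There is $b=b(n)\ge1$ such that every small cap satisfies
\begin{equation}\label{cheb}
\omega\le b\,Q\big(A\cap\{r\le b\,\hr(C)\}\big),\qquad\omega^*\le b\,P\big(B\cap\{r\ge\hr(C)/b\}\big).
\end{equation}
Moreover, for all $\lambda>0$,
\begin{equation}\label{weak}
Q(r_*<\lambda)\le bc\,Q(r\le b\lambda),\qquad Q(r^*>\lambda)\le\frac{a_nbc}\lambda\,P(r\ge\lambda/b).
\end{equation}
\end{proposition}

\begin{proof}
Write $\hr=\hr(C)$. By Lemma \ref{caps},
\[
Q(A\cap\{r>b\hr\})\le\frac{P(A)}{b\hr}\le\frac{c\,\omega}{a_nb},\qquad
P(B\cap\{r<\hr/b\})\le\frac{\hr\,Q(B)}b\le\frac{a_nc\,\omega^*}b .
\]
For large $b$ these are at most $\omega/(2c)$ and $\omega^*/(2c)$. Since $Q(A)\ge\omega/c$ and $P(B)\ge\omega^*/c$, (\ref{cheb}) follows.

An $A$-selection from the small caps with $\hr<\lambda$ gives $Q(r_*<\lambda)\le c\sum\omega_i$. A $B$-selection from those with $\hr>\lambda$ gives $Q(r^*>\lambda)\le c\sum\omega_i\le a_nc\lambda^{-1}\sum\omega_i^*$. Now use (\ref{cheb}) and disjointness.
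\end{proof}

The last two lemmas deal with finite divergence and with singular parts, respectively.

\begin{lemma}\label{tail}
Let $f$ be admissible, $I_f(P\|Q)<\infty$ and $\varepsilon>0$. For all sufficiently large $\Lambda$, small caps $C_i$ satisfy $\sum f(\hr_i)\,\omega_i\le\varepsilon$ in each of the following cases:
\begin{enumerate}
\item[(i)] all $\hr_i\ge\Lambda$, and the $B_i$ are disjoint;
\item[(ii)] $f(0)=\infty$, all $\hr_i\le1/\Lambda$, and the $A_i$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $c'$ depends only on $n$ and $f$.

(i) With $F(t)=f(t)/t$, the sum is $a_n\sum F(\hr_i)\,\omega_i^*$, and $\sum\omega_i^*\le c$. This settles the case $f^*(0)=0$. If $f^*(0)=\infty$, then $P\ll Q$. For large $\Lambda$, admissibility gives $F(\hr_i)\le c'F(r)$ wherever $r\ge\hr_i/b$. By (\ref{cheb}), the sum is at most
\[
a_nbc'\int_{\{r\ge\Lambda/b\}}F(r)\,dP=a_nbc'\int_{\{r\ge\Lambda/b\}}f(r)\,dQ,
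\]
which tends to $0$ as $\Lambda\to\infty$.

(ii) Here $Q(r=0)=0$, and $f(\hr_i)\le c'f(r)$ wherever $r\le b\hr_i$. By (\ref{cheb}), the sum is at most $bc'\int_{\{r\le b/\Lambda\}}f(r)\,dQ$, which tends to $0$.
\end{proof}

\begin{lemma}\label{sing}
Let $m=P(r=\infty)>0$ and $\Lambda>0$. There are $h_0<1/L$ and $Y\subset\partial K^\circ$ such that $\hr(C(y,h))\ge\Lambda$ for all $y\in Y$ and $h\le h_0$. They can be chosen so that, for any choice of heights $h(y)\le h_0$, an $A$-selection from the caps $C(y,h(y))$, $y\in Y$, satisfies
\[
\sum\hr_i\,Q(A_i)\ge\frac{a_nm}{2c^2}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{identity}, the normal points $y$ of $K^\circ$ with $r_{K^\circ}(y)=0$ have $P$-measure $m$. Fix such a $y$. For a small cap $C=C(y,h)$ choose $x\in A(C)$, and let $C^*=\{\eta\in K^\circ:\la x,\eta\ra\ge1-h\}$. This is a cap of $K^\circ$ of height $h$. It contains $y$, and $C^*\cap\partial K^\circ\subset E(C)$. By (\ref{QC}) for $K^\circ$ and Lemma \ref{caps}(ii), $|C||C^*|\le nc\,h^{n+1}$. Hence
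\[
\hr(C)\,\hr(C^*)\ge\Big(\frac{a_n}{nc}\Big)^2,
\]
where $\hr(C^*)$ refers to $K^\circ$. Lemma \ref{point} for $K^\circ$ gives $\hr(C^*)\to0$ as $h\to0$. So $\hr(C(y,h))\to\infty$.

For $h_0$ small enough, the closed set $Y$ of all $y$ with $\hr(C(y,h))\ge\Lambda$ for every $h\le h_0$ therefore has $P(Y)\ge m/2$. An $A$-selection satisfies $Y\subset\bigcup E_i$, so $m/2\le c\sum\omega_i^*$. Finally, $\hr_iQ(A_i)\ge\hr_i\omega_i/c=a_n\omega_i^*/c$.
\end{proof}

\section{Proofs of the main theorems and an application.}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{main}]
On caps whose height is bounded away from $0$, the number $\hr$ stays in a compact subset of $(0,\infty)$. So the heights of the caps in $\mathcal F_s$ tend to $0$ uniformly as $s\to0$. We assume that all these caps are small.

For $x\in\partial K$, define $\tau_s(x)\in[0,1)$ by $(1-\tau_s(x))x\in\partial K_{[f,s]}$. By (\ref{ell}) and the definition of $K_{[f,s]}$, with $\sup\emptyset=0$,
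\begin{align}
&\tau_s(x)\le\sup\{h:x\in C(y,h)\in\mathcal F_s\},\label{up}\\
&\tau_s(x)\ge t\quad\text{if }0\le t<1\text{ and }(1-t)x\in C\in\mathcal F_s.\label{low}
\end{align}
In particular, $\tau_s\to0$ uniformly. Since $|K_{[f,s]}|=|K|\int(1-\tau_s)^n\,dQ$, it suffices to show that $s^{-1}\int\tau_s\,dQ\to I_f$.

\emph{Pointwise limit.} Let $x$ be normal. By (\ref{up}) and Lemma \ref{point}, $\limsup\tau_s(x)/s\le f(r_K(x))$. Let $0<\gamma<f(r_K(x))$ and $(x,y)\in\Sigma$. By Lemma \ref{point}, $C(y,\gamma s)\in\mathcal F_s$ for small $s$, and then $\tau_s(x)\ge\gamma s$ by (\ref{low}). Thus $\tau_s/s\to f(r)$ $Q$-a.e. Fatou's lemma gives
\[
\liminf_{s\to0}\frac1s\int\tau_s\,dQ\ge\int f(r)\,dQ .
\]

\emph{Singular part.} The right side is $I_f$, except possibly when $f^*(0)=\infty$ and $m=P(r=\infty)>0$. In that case take $\Lambda$ so large that $F_\Lambda=\inf_{t\ge\Lambda}f(t)/t\ge1$, and take $h_0,Y$ from Lemma \ref{sing}. Let $s$ be so small that no cap of height $h_0$ lies in $\mathcal F_s$. For $y\in Y$, the continuous function $h-sf(\hr(C(y,h)))$ is negative for small $h$ and positive at $h_0$. Let $h(y)\le h_0$ be a zero of it, and make an $A$-selection. By (\ref{low}) and Lemma \ref{caps}(ii), $\tau_s\ge h_i/L=sf(\hr_i)/L$ on $A_i$. Therefore
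\[
\frac1s\int\tau_s\,dQ\ge\frac{F_\Lambda}L\sum\hr_iQ(A_i)\ge\frac{a_nm}{2c^2L}\,F_\Lambda .
\]
As $\Lambda\to\infty$, we have $F_\Lambda\to\infty$. So the limit is $\infty=I_f$.

\emph{Upper bound.} Let $I_f<\infty$ and $\varepsilon>0$, and take $\Lambda$ from Lemma \ref{tail}. Make a $B$-selection from the caps in $\mathcal F_s$ with $\hr\ge\Lambda$. If $f(0)=\infty$, make also an $A$-selection from those with $\hr\le1/\Lambda$. On the caps in neither family, $f(\hr)\le M$ for some $M$ that does not depend on $s$.

A cap in one of the two families lies in some $\widetilde C_i$ and has height at most $2h_i\le2sf(\hr_i)$. By (\ref{up}),
\[
\frac{\tau_s}s\le\min\Big(\frac{\tau_s}s,M\Big)+2\sum_if(\hr_i)\,\mathbf 1_{\widetilde C_i},
\]
where the sum runs over both selections. By Lemmas \ref{caps}(i) and \ref{tail}, the last term has integral at most $4c\varepsilon$. Bounded convergence for the first term gives $\limsup s^{-1}\int\tau_s\,dQ\le I_f+4c\varepsilon$.
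\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{float}]
The heights of the caps of volume $\delta$ tend to $0$ uniformly, and we assume that they are less than $1/L$. The bounds (\ref{up}) and (\ref{low}) hold for $t_\delta$, with this compact family of caps in place of $\mathcal F_s$. Hence every $x\in\partial K$ lies in two caps $C^-,C^+$ of volume $\delta$ with
\begin{equation}\label{two}
\hr(C^-)\le g_\delta(x)\le\hr(C^+).
\end{equation}
Here $C^-$ is a cap with apex $x$, and $C^+$ is a highest cap of volume $\delta$ containing $x$. By Lemma \ref{point}, $g_\delta\to r$ $Q$-a.e. By Fatou's lemma, $\liminf\int f(g_\delta)\,dQ\ge\int f(r)\,dQ$.

Suppose that $f^*(0)=\infty$ and $m=P(r=\infty)>0$. Apply Lemma \ref{sing} to the caps $C(y,h(y))$ of volume $\delta$. On $A_i$ we have $t_\delta\ge h_i/L$, that is, $g_\delta\ge L^{-n-1}\hr_i$. So, for small $\delta$,
\[
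\int f(g_\delta)\,dQ\ge\frac{a_nm}{2c^2L^{n+1}}\ \inf_{t\ge\Lambda/L^{n+1}}\frac{f(t)}t .
\]
Letting $\Lambda\to\infty$ shows that the limit is infinite.

Now let $I_f<\infty$. By bounded convergence, it suffices to show that the integral of $f(g_\delta)$ over $\{g_\delta\ge\Lambda\}$ tends to $0$ as $\Lambda\to\infty$, uniformly in $\delta$. If $f(0)=\infty$, we need the same for $\{g_\delta\le1/\Lambda\}$.

Make a $B$-selection from the caps of volume $\delta$ with $\hr\ge\Lambda$. By (\ref{two}), each $x$ with $g_\delta(x)\ge\Lambda$ lies in some $\widetilde C_i$ with $g_\delta(x)\le2^{n+1}\hr_i$. If $f^*(0)=\infty$, then $f(g_\delta(x))\le c'f(\hr_i)$ with $c'=c'(n,f)$, and Lemmas \ref{caps}(i) and \ref{tail}(i) apply. If $f^*(0)=0$, the integral is at most
\[
2^{n+1}c\,\sup_{t\ge\Lambda}\frac{f(t)}t\,\sum\hr_i\omega_i\le2^{n+1}a_nc^2\sup_{t\ge\Lambda}\frac{f(t)}t .
\]

Finally, let $f(0)=\infty$. For large $\Lambda$, the function $f\,\mathbf 1_{[0,1/\Lambda]}$ is decreasing. Since $r_*\le g_\delta$, the first inequality in (\ref{weak}) gives
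\[
\int_{\{g_\delta\le1/\Lambda\}}f(g_\delta)\,dQ\le bc\int_{\{r\le b/\Lambda\}}f(r/b)\,dQ .
\]
This tends to $0$, by the doubling condition and $I_f<\infty$.
\end{proof}

The order $\alpha=\frac12$ also appears in Hilbert geometry. Let $V(R)$ be the Busemann volume of the ball with center $0$ and radius $R$ in the Hilbert metric of $K$. For $x\in\partial K$ define $a(x)>0$ by $-a(x)x\in\partial K$. Berck, Bernig and Vernicos \cite{BBV} proved the following formula for $n=2$. In higher dimensions they proved it under an integrability condition, which holds for $C^{1,1}$ bodies.

\begin{corollary}
For every convex body $K$ with $0$ in its interior,
\[
\lim_{R\to\infty}\frac{V(R)}{\sinh^{n-1}R}=\frac1{n-1}\int_{\partial K}\frac{\sqrt{\kappa_K}}{\la x,N_K\ra^{\frac{n-1}2}}\Big(\frac{2a}{1+a}\Big)^{\frac{n-1}2}d\mu_K .
\]
If $K=-K$, the limit is $\frac n{n-1}\sqrt{|K||K^\circ|}\;e^{-\frac12D_{1/2}(P\|Q)}$.
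\end{corollary}

\begin{proof}
Let $\beta$ be the density of the Busemann volume. We use two facts from \cite[Section 2]{BBV}. First, the ball has radial gap $\tau_R(x)=(1+a)/(ae^{2R}+1)$, so that
\[
V(R)=\int_{\partial K}\int_{\tau_R(x)}^1\beta((1-t)x)\,(1-t)^{n-1}\,dt\ \la x,N_K\ra\,d\mu_K .
\]
Second, at every normal point,
\[
\lim_{t\to0}t^{\frac{n+1}2}\beta((1-t)x)=\sqrt{\kappa_K}\;\big(2\la x,N_K\ra\big)^{-\frac{n+1}2}.
\]
The formula follows by dominated convergence, once we bound $t^{(n+1)/2}\beta((1-t)x)$ by an integrable function of $x$.

The Finsler unit ball at $z=(1-t)x$ contains $M_z=(K-z)\cap(z-K)$, so $\beta(z)\le|B_2^n|/|M_z|$. If $z$ is close enough to $\partial K$, a cap $C=C(y,h)$ of least volume containing $z$ satisfies $|C|\le(3n)^n|M_z|$; see \cite{ELR,BL}. There is $t_0>0$, independent of $x$, such that this holds, and $h<1/L$, whenever $t\le t_0$. Since $x\in C$ and $t\le h$,
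\[
t^{\frac{n+1}2}\beta(z)\le(3n)^n|B_2^n|\,\frac{h^{\frac{n+1}2}}{|C|}\le c'\sqrt{r^*(x)},
\]
where $c'$ depends only on $K$. By (\ref{weak}), $\sqrt{r^*}$ is $Q$-integrable. For $t\ge t_0$ the density is bounded. The symmetric case follows from $a=1$ and Proposition \ref{identity}.
\end{proof}

\end{document}
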